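\documentclass[11pt]{article}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\DiffmuE}{\mathcal{D}_{\mu,E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{The Axisymmetric Ideal Fluid Flows of Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\DiffmuE(M)$ be the group of volume-preserving diffeomorphisms of a compact Riemannian manifold $M$ which commute with the flow of a Killing field $E$. For every three-manifold $M$ and every $E$, we characterize the velocity fields $X$, steady or not, such that all sections of $\DiffmuE(M)$ containing $X$ have nonnegative curvature. Washabaugh and Preston treated the fields $u(r)\partial_\theta$ on the solid flat torus. In their setting the complete list turns out to be $X=u(r)\partial_\theta+w(r)\partial_z$ with $(ru^2)'\ge (w')^2$. The main step is to show that, although the curvature is nonlocal, its nonnegativity is equivalent to a pointwise inequality whenever the orbit space is two-dimensional. For steady flows, and more generally along geodesic rays, we prove this equivalence for orbit spaces of every dimension at least two.
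\end{abstract}

\section*{Introduction}

The motions of an ideal fluid filling a compact Riemannian manifold $M$ are the geodesics of the kinetic energy metric on the volumorphism group $\Diffmu(M)$, by the work of Arnold \cite{Arnold66} and Ebin and Marsden \cite{EM}. The separation of nearby motions is governed by the sectional curvatures $K(X,Y)$, where $X$ is the velocity field and $Y$ is a perturbation. One would therefore like to know for which $X$ these curvatures are all nonnegative. On the full group this happens only for Killing fields, by a theorem of Rouchon \cite{Rouchon} which was extended to general manifolds by Misio{\l}ek \cite{Misiolek} and Preston \cite{Preston02}.

Symmetry changes the answer. If $E$ is a Killing field, the volumorphisms commuting with its flow form a totally geodesic subgroup $\DiffmuE(M)$; see \cite{HTV,LMP}. For the solid flat torus $M=D^2\times S^1$ with $E=\partial_\theta$, Washabaugh and Preston \cite{WP} computed the curvature along $X=u(r)\partial_\theta$ using Bessel functions, and found that its positivity is decided by the sign of $(ru^2)'$. Lichtenfelz, Misio{\l}ek and Preston \cite{LMP} later developed the geometry of $\DiffmuE(M)$ for general three-manifolds, and Modin and Preston \cite{MP} studied the case of the Hopf field on $S^3$. Vizman \cite{Vizman} had given curvature formulas in the case of torus bundles, and Preston and Sarria \cite{PS} related curvature to the pressure Hessian in axisymmetric blowup scenarios. As far as we know, the counterpart of Rouchon's classification has not been found for $\DiffmuE(M)$, even on the solid torus.

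In this paper we find it for all compact three-manifolds and all Killing fields. Let $P$ be the projection onto divergence-free fields, and let $\pi$ be the pointwise projection onto $E^\perp$. Suppose that $E\neq0$ has periodic flow. We show in Theorem \ref{three} that $K(X,Y)\ge0$ for every $Y\in T_{\id}\DiffmuE(M)$ if and only if
\begin{enumerate}
\item[(i)] $|E|^2$, $\langle E,\curl E\rangle$ and $|X\times E|^2$ are constant along the trajectories of $X$;
\item[(ii)] $P(\nabla_XX)\times E=0$;
\item[(iii)] $\tr\big((\nabla X)^2\big)+|\pi\nabla X|^2\le0$ wherever $E\ne0$.
\end{enumerate}
We assume nothing about the form of $X$, and $X$ need not be steady. If any of the conditions fails, the curvature is negative on an infinite-dimensional space of perturbations. Nonperiodic Killing fields are much easier, and are handled in Proposition \ref{low}.

On the solid torus these conditions can be solved completely (Theorem \ref{torus}). For $E=\partial_\theta$ they say that
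\begin{equation}\label{introtorus}
X=u(r)\,\partial_\theta+w(r)\,\partial_z\qquad\text{and}\qquad \frac{d}{dr}\big(ru(r)^2\big)\ge w'(r)^2 .
\end{equation}
Thus nonnegative curvature forces the flow to be steady and columnar, and \eqref{introtorus} gives the exact amount of axial shear that the swirl can support. The curvature is nonpositive only for $X=w(r)\partial_z$, and for every remaining $X$ it takes each sign on an infinite-dimensional space. We also determine when it is strictly positive, and we prove the corresponding statements for helical symmetry.

The proof does not require solving for the projection $P$. We write the curvature as the integral of a symmetric tensor $N$ plus a nonlocal square, so that $N\ge0$ is clearly sufficient. The difficulty is necessity. Localized test fields, which go back to Rouchon, only give an inequality of Legendre--Hadamard type, and at a single point this is weaker than $N\ge0$. We close the gap by combining the Euler equation with the recurrence of particle trajectories. In higher dimensions the same method applies to all $X$ when the orbit space is two-dimensional or the distribution orthogonal to the orbits is integrable (Theorem \ref{main}), and to all steady flows without either assumption (Theorem \ref{rays}). One case, which occurs only in dimension four and above, remains open, and we describe it at the end.

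\section*{The Formula for Curvature}

Throughout, $M$ is a compact, connected, oriented Riemannian manifold of dimension $n\ge2$, possibly with boundary, with volume form $\mu$. The Killing field $E$ is tangent to $\partial M$, and all data are smooth. The closure of the flow of $E$ in the isometry group is a torus $G$. Its Lie algebra $\mathfrak g$ has a basis of commuting Killing fields $E_1,\dots,E_k$, and $d=n-k$ is the dimension of the orbit space. ``Invariant'' will mean $G$-invariant. Thus $\T=T_{\id}\DiffmuE(M)$ consists of the invariant divergence-free fields tangent to $\partial M$.

By the principal orbit theorem, the set $M_0$ of interior points with trivial stabilizer is open, dense and of full measure. It is preserved by the flow of every $Y\in\T$. On $M_0$ we call a vector \emph{vertical} if it is tangent to the orbit and \emph{horizontal} if it is orthogonal to it, and we denote the corresponding projections by $\nu$ and $\pi$. Define $1$-forms $\alpha^j$ and functions $\gamma_{ij}$ by
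\[
\nu Y=\sum_j\alpha^j(Y)E_j,\qquad \gamma_{ij}=\langle E_i,E_j\rangle .
\]
The forms $d\alpha^j$ annihilate vertical vectors, and they all vanish exactly when the horizontal distribution is integrable.

If $Y$ is invariant, then $\nabla_FY=\nabla_YF$ for $F\in\mathfrak g$. Moreover $\langle\nabla_{E_i}Y,E_j\rangle=-\langle Y,\nabla_{E_i}E_j\rangle$ is symmetric in $i$ and $j$, so that
\begin{equation}\label{gram}
\langle\nabla_{E_i}Y,E_j\rangle=\tfrac12\,Y\gamma_{ij}.
\end{equation}
The field $\nu Y$ is divergence-free on $M_0$. It is also $L^2$-orthogonal to every gradient, as one sees by averaging the potential over $G$. The following lemma lets us integrate by parts in spite of the singular orbits.

\begin{lemma}\label{parts}
If $Y\in\T$, $f\in C^\infty(M_0)$, and $Yf$ is bounded, then $\int_M Yf\,\mu=0$.
\end{lemma}

\begin{proof}
If $f$ is bounded, differentiate the constant $\int f\circ\phi_t\,\mu$, where $\phi_t$ is the flow of $Y$. In general apply this to $m\arctan(f/m)$ and let $m\to\infty$, using dominated convergence.
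\end{proof}

Let $Q$ be the $L^2$-orthogonal projection onto gradients and let $P=1-Q$. As in \cite{Misiolek,WP}, the non-normalized sectional curvature is
\begin{equation}\label{curvature}
\Kb(X,Y)=\llangle \nabla_YP(\nabla_XX)-\nabla_XP(\nabla_YX)+\nabla_{[X,Y]}X,\;Y\rrangle .
\end{equation}
We say that $X\in\T$ \emph{has nonnegative curvature} if $\Kb(X,Y)\ge0$ for all $Y\in\T$.

Fix $X\in\T$. Its pressure $p$, which is an invariant function, and its time derivative under the Euler equation are given by
\[
\nabla p=-Q(\nabla_XX),\qquad \dot X=-\nabla_XX-\nabla p\in\T .
\]
Write $V=\pi X$ and $U=\pi\dot X$. With $R^M$ the curvature tensor of $M$, define
\[
Ay=\nabla_yX,\qquad B=\pi A,\qquad Hy=\nabla_y\nabla p+R^M(y,X)X,\qquad N=H-B^TB .
\]
We identify the symmetric operators $H$ and $N$ with bilinear forms, and use the Hilbert--Schmidt norm on operators. Note that $BX=-U-\nabla p$. Differentiating the definition of $\dot X$ gives the usual Riccati equation
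\begin{equation}\label{riccati}
\nabla\dot X+\nabla_XA+A^2+H=0 .
\end{equation}
Its trace shows that
\begin{equation}\label{Lambda}
\Lambda:=\tr N=-\tr(A^2)-|B|^2 .
\end{equation}
For $F\in\mathfrak g$ we have $\frac12X|F|^2=\langle AF,F\rangle$, and so \eqref{riccati} also gives
\begin{equation}\label{Fsecond}
\tfrac12(X^2+\dot X)|F|^2=|AF|^2-H(F,F).
\end{equation}
Finally, differentiating $\nu F=F$ gives $(\nabla_X\nu)\nu=\pi A\nu$. Since $\nu$ is a symmetric projection, it follows that
\begin{equation}\label{dnu}
\nabla_X\nu=-\nabla_X\pi=\pi A\nu+\nu A^T\pi,\qquad\text{and hence}\qquad \tfrac12X|V|^2=\langle AV,V\rangle .
\end{equation}

The first formula in the next proposition is the known Gauss equation for $\Diffmu(M)$ \cite{Rouchon,Misiolek}. The second uses the symmetry.

\begin{proposition}\label{formula}
For $X,Y\in\T$ we have
\begin{equation}\label{Kformula}
\Kb(X,Y)=\int_M H(Y,Y)\,\mu-\|Q(AY)\|^2=\int_M N(Y,Y)\,\mu+\|P(BY)\|^2 .
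\end{equation}
In particular $X$ has nonnegative curvature if $N\ge0$ on $M_0$. For every $X\in\T$,
\begin{equation}\label{NXX}
\int_M N(X,X)\,\mu=-\|U\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $[X,Y]\in\T$ we have $Q(\nabla_XY)=Q(AY)$. The operator $\nabla_X$ is skew-symmetric in $L^2$, so
\[
-\llangle\nabla_XP(AY),Y\rrangle=\llangle AY-Q(AY),\nabla_XY\rrangle=-\llangle\nabla_X\nabla_YX,Y\rrangle-\|Q(AY)\|^2 .
\]
Substituting this and $P(\nabla_XX)=\nabla_XX+\nabla p$ in \eqref{curvature} gives the first formula. The field $\nu AY$ is orthogonal to gradients, so $\|Q(AY)\|^2=\|Q(BY)\|^2=\|BY\|^2-\|P(BY)\|^2$, which gives the second. For \eqref{NXX}, use $\Kb(X,X)=0$ and $P(BX)=-U$.
\end{proof}

Next we test the curvature on oscillating fields. Since these must be invariant, they can oscillate only in horizontal directions.

\begin{lemma}\label{packets}
Let $x\in M_0$, let $\xi\in T_xM$ be a horizontal unit vector, and let $y\perp\xi$. If $H(y,y)-\langle Ay,\xi\rangle^2$ is negative (resp.\ positive), then $Y\mapsto\Kb(X,Y)$ is negative (resp.\ positive) definite on an infinite-dimensional subspace of $\T$.
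\end{lemma}

\begin{proof}
Identify a neighborhood of the orbit of $x$ with $G\times D$, where $D\subset\mathbb R^d$ is a ball, and let $m$ be the density of $\mu$ in the product coordinates. It is an invariant function. Call a field constant if its components in these coordinates are constant. Choose a linear function $\varphi$ on $D$ with $\nabla\varphi(x)=\xi$, and a constant field $T$ with $T\varphi=1$. Extend $y$ to a constant field, so that $y\varphi=0$. For $\chi\in C_c^\infty(D)$ and $j\in\mathbb N$, put $\psi=j^{-1}m\chi\sin(j\varphi)$ and
\begin{equation}\label{Yj}
Y_j=m^{-1}\big((T\psi)\,y-(y\psi)\,T\big)=\chi\cos(j\varphi)\,y+O(1/j).
\end{equation}
This field belongs to $\T$.

Write $\chi Ay=b\nabla\varphi+\sum_l\chi_ly_l$, where the $y_l$ form a basis of the constant fields annihilating $\varphi$. By \eqref{Yj}, each field $\chi_l\cos(j\varphi)y_l$ is within $O(1/j)$ of $\T$. On the other hand $b\cos(j\varphi)\nabla\varphi$ is within $O(1/j)$ of $\nabla(j^{-1}b\sin j\varphi)$. Hence $Q(AY_j)=b\cos(j\varphi)\nabla\varphi+O(1/j)$ in $L^2$, and
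\[
\lim_{j\to\infty}\Kb(X,Y_j)=\frac12\int_M\chi^2\left(H(y,y)-\frac{\langle Ay,\nabla\varphi\rangle^2}{|\nabla\varphi|^2}\right)\mu .
\]
If $\chi\ne0$ is supported close to the orbit of $x$, this limit has the required sign. Call its absolute value $2\delta$.

By \eqref{Kformula} the quadratic form $\Kb(X,\cdot)$ is bounded in $L^2$, and $Y_j\to0$ weakly. We can therefore pass to a subsequence on which the matrix of the form has diagonal entries of the required sign and of size at least $\delta$, while the $(i,l)$ entry for $i\ne l$ has size at most $2^{-i-l}\delta$. The form is definite on the span of this subsequence.
\end{proof}

Thus, unless the curvature is negative on an infinite-dimensional subspace, we have at every point of $M_0$
\begin{equation}\label{LH}
H(y,y)\ge\langle Ay,\xi\rangle^2\qquad\text{for all horizontal unit vectors $\xi$ and all $y\perp\xi$.}
\end{equation}

\section*{The Pointwise Criterion}

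We now pass from \eqref{LH} to the inequality $N\ge0$. The first step is to show that the fluid can move only between orbits of the same shape.

\begin{lemma}\label{vertical}
If $d\ge1$ and \eqref{LH} holds, then
\begin{equation}\label{rigid}
X\gamma_{ij}=\dot X\gamma_{ij}=0\qquad\text{for all $i,j$.}
\end{equation}
\end{lemma}

\begin{proof}
For a vertical vector $v$, choose $\xi$ with $Bv\in\mathbb R\xi$. Then \eqref{LH} says that $N(v,v)\ge0$. Let $\ell=\frac12\log\det(\gamma_{ij})$. By \eqref{gram} we have $Y\ell=\tr(\nu\nabla Y)$ for $Y\in\T$, and this function is bounded. Using \eqref{riccati}, \eqref{dnu} and the symmetry of $\nu A\nu$, we compute
\[
X^2\ell+\dot X\ell=\tr(\pi A\nu A)+|\pi A\nu|^2-\tr(\nu A^2)-\tr(\nu H)=-|\nu A\nu|^2-\tr(\nu N).
\]
The right side is bounded, so Lemma \ref{parts} applies to both terms on the left, and the integral is zero. Hence $\nu A\nu=0$ and $\nu N\nu=0$. The first equality gives $X\gamma_{ij}=0$. Then \eqref{Fsecond} gives $\frac12\dot X|F|^2=-N(F,F)=0$ for all $F\in\mathfrak g$.
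\end{proof}

\begin{lemma}\label{identities}
Suppose that \eqref{rigid} holds. Then $\nu A\nu=\nu N\nu=0$, and for $F\in\mathfrak g$ we have
\begin{gather}
\langle AF,V\rangle=0,\qquad N(F,X)=\langle AF,U\rangle,\label{orth}\\
Xp=-\langle U,V\rangle-\tfrac12X|V|^2,\qquad NX=\nabla(Xp)+A^TU,\label{NX}\\
(NE_i)^\flat=-\tfrac12\sum_j\gamma_{ij}\big(\iota_U\,d\alpha^j+\iota_V\,\mathcal L_Xd\alpha^j\big).\label{NE}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{gram} and \eqref{Fsecond}. So $AF$ is horizontal, and $\langle AF,V\rangle=\langle\nabla_XF,X\rangle=0$. Consequently $\langle AX,V\rangle=\langle AV,V\rangle$, and pairing $\nabla p=-U-BX$ with $V$ gives the formula for $Xp$. Next,
\[
NX=\nabla_X\nabla p+A^T(\nabla p+U)=\nabla(Xp)+A^TU .
\]
Pairing this with $F$ completes the proof of \eqref{orth}.

For \eqref{NE}, apply \eqref{riccati} to $F$ to get $HF=-\nabla_{\dot X}F-\nabla_X(AF)$. Since $B^TBF=A^TAF$, this gives
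\begin{equation}\label{NF}
(NF)^\flat=-(\nabla_{\dot X}F)^\flat-\mathcal L_X(\nabla_XF)^\flat .
\end{equation}
Now $E_i^\flat=\sum_j\gamma_{ij}\alpha^j$. For $Y=X$ or $Y=\dot X$, the Killing equation and \eqref{rigid} therefore give
\[
2(\nabla_YE_i)^\flat=\iota_Y\,dE_i^\flat=\sum_j\big(\gamma_{ij}\,\iota_Yd\alpha^j-\alpha^j(Y)\,d\gamma_{ij}\big).
\]
We also have $X\langle X,E_i\rangle=-\langle\dot X,E_i\rangle$, which is the conservation of swirl. By \eqref{rigid} this says that $X(\alpha^j(X))=-\alpha^j(\dot X)$. As $\mathcal L_Xd\gamma_{ij}=0$, the terms containing $d\gamma_{ij}$ cancel in \eqref{NF}. What remains is \eqref{NE}, because $d\alpha^j$ and $\mathcal L_Xd\alpha^j$ annihilate vertical vectors.
\end{proof}

The next lemma shows that the difference between \eqref{LH} and $N\ge0$ is measured by a single number at each point.

\begin{lemma}\label{algebra}
Suppose that $d\ge2$ and \eqref{LH} holds. Then at each point of $M_0$ there is a number $\kappa$ such that
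\begin{equation}\label{kappa}
Nv=\kappa Av,\qquad N(e,e)\ge\kappa^2|e|^2+2\kappa\langle Ae,e\rangle
\end{equation}
for all vertical $v$ and horizontal $e$. At a point where $A\nu=0$, we have $\langle Ae,e\rangle=0$ for all horizontal $e$, and we may take $\kappa=0$. In particular, $N\ge0$ at every point where $N\nu=0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{vertical} and \ref{identities}, $Av$ and $Nv$ are horizontal. Let $|e|=1$ and $y=e+v$. Since $d\ge2$, there is a horizontal unit vector $\xi\perp e$ such that $By$ lies in the span of $e$ and $\xi$. Then \eqref{LH} reads $N(y,y)+\langle Ay,e\rangle^2\ge0$, that is,
\begin{equation}\label{star}
N(e,e)+2\langle Nv,e\rangle+\big(\langle Ae,e\rangle+\langle Av,e\rangle\big)^2\ge0 .
\end{equation}
Replacing $v$ by its real multiples, we see that $\langle Av,e\rangle=0$ implies $\langle Nv,e\rangle=0$. Hence $Nv\in\mathbb R\,Av$ for every $v$. So $Av\mapsto Nv$ is a well-defined linear map of the range of $A\nu$ which preserves every line, and it must be a scalar $\kappa$.

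Suppose $A\nu\ne0$. For a dense set of horizontal unit vectors $e$, we can choose $v$ with $\langle Av,e\rangle=-\kappa-\langle Ae,e\rangle$. Then \eqref{star} becomes the inequality in \eqref{kappa}, which extends to all $e$ by continuity.

Suppose $A\nu=0$, and let $S$ be the symmetric part of $B=\pi A\pi$. Then \eqref{Lambda} gives $\Lambda=-2|S|^2$. Summing \eqref{star} with $v=0$ over a horizontal orthonormal eigenbasis of $S$ gives $\Lambda\ge-|S|^2$. Thus $S=0$, and \eqref{star} gives \eqref{kappa} with $\kappa=0$.
\end{proof}

We record three consequences. By \eqref{kappa} and \eqref{orth}, $N(F,X)=\kappa\langle AF,V\rangle=0$. This gives the first two of the relations
\begin{equation}\label{consequences}
\langle AF,U\rangle=0,\qquad N(X,X)=N(V,V),\qquad d\,\kappa^2\le\Lambda .
\end{equation}
The third is the trace of the inequality in \eqref{kappa}, since $\tr(\pi A\pi)=\tr A=0$.

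\begin{proposition}\label{speed}
Suppose that $d\ge2$ and \eqref{LH} holds. If $X|V|^2=0$ on $M_0$, then $N\ge0$ on $M_0$.
\end{proposition}

\begin{proof}
By \eqref{dnu}, \eqref{kappa} and \eqref{consequences}, we have $N(X,X)\ge\kappa^2|V|^2$. Comparing with \eqref{NXX}, we find that $U$ and $N(X,X)$ vanish identically. Where $V\ne0$ this gives $\kappa=0$, and so $N\nu=0$. Where $V=0$ we get $N\nu=0$ from \eqref{NE}. Now apply Lemma \ref{algebra}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $d=2$, or that $d\ge2$ and the horizontal distribution is integrable. For every $X\in\T$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has nonnegative curvature;
\item[(b)] $\Kb(X,\cdot)$ is not negative definite on any infinite-dimensional subspace of $\T$;
\item[(c)] $N\ge0$; that is, for all $y\in TM_0$,
\[
\nabla^2p(y,y)+\langle R^M(y,X)X,y\rangle\ge|\pi\nabla_yX|^2 .
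\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{formula}, (c) implies (a), which implies (b), which implies \eqref{LH}. So assume \eqref{LH}. If the horizontal distribution is integrable, then \eqref{NE} gives $N\nu=0$, and (c) follows from Lemma \ref{algebra}.

Now let $d=2$. By Proposition \ref{speed} it suffices to show that the open set
\[
O=\{x\in M_0: X|V|^2\ne0\}
\]
is empty. On $O$ we have $\langle AV,V\rangle\ne0$, so $V\ne0$, and $A\nu\ne0$ by Lemma \ref{algebra}. By \eqref{orth} and \eqref{consequences}, both $V$ and $U$ are orthogonal to a nonzero horizontal vector $AF$. The horizontal space is a plane, so $U=\lambda V$ for a smooth invariant function $\lambda$ on $O$. Since $U$ and $V$ are divergence-free, $X\lambda=V\lambda=0$.

Put $s=|V|$. On $O$, formula \eqref{NX} gives $Xp=-\lambda s^2-sXs$, and then
\[
N(V,V)=N(X,X)=X^2p+\lambda\,sXs=-sX^2s-\lambda\,sXs-(Xs)^2 .
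\]
On the other hand, \eqref{kappa} gives $N(V,V)\ge\kappa^2s^2+2\kappa\,sXs\ge-(Xs)^2$. Therefore
\begin{equation}\label{ode}
X^2s+\lambda\,Xs\le0\qquad\text{on $O$.}
\end{equation}

If $O$ is not empty, then by Poincar\'e's theorem it contains a point which is recurrent under the flow of $X$ in both time directions. Let $s(t)$ be the value of $s$ along its trajectory. By \eqref{dnu} we have $|X(s^2)|\le Cs^2$, so $s(t)>0$ for all $t$. As long as $s'(t)\ne0$ the trajectory stays in $O$, the function $\lambda$ is constant along it, and $e^{\lambda t}s'(t)$ is nonincreasing by \eqref{ode}. If $s'(0)<0$, it follows that $s'(t)<0$ for all $t\ge0$. If $s'(0)>0$, it follows that $s'(t)>0$ for all $t\le0$. Either conclusion contradicts recurrence.
\end{proof}

\begin{remark}
When $E=0$ we have $\nu=0$, and Lemma \ref{algebra} says that \eqref{LH} forces $X$ to be a Killing field. This is the theorem of \cite{Rouchon,Misiolek,Preston02}.
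\end{remark}

If the curvature is nonnegative along a whole geodesic ray, we can follow the actual fluid particles instead, and no assumption on the horizontal distribution is needed.

\begin{theorem}\label{rays}
Let $d\ge2$, and let $X(t)\in\T$, $0\le t<\infty$, be a smooth solution of the Euler equation. Then $X(t)$ has nonnegative curvature for all $t\ge0$ if and only if $N\ge0$ on $M_0$ for all $t\ge0$. For steady flows, conditions (a), (b) and (c) of Theorem \ref{main} are equivalent whenever $d\ge2$.
\end{theorem}

\begin{proof}
It suffices to assume \eqref{LH} for all $t\ge0$ and to prove that $N\ge0$ at $t=0$. Let $\eta(t)$ be the Lagrangian flow, fix $x\in M_0$ with $V(x)\ne0$ at $t=0$, and let $J(t)=D\eta(t)V(x)$. Primes will denote covariant derivatives along the path $\eta(t)(x)$. We have $J'=AJ$, $F'=AF$ for $F\in\mathfrak g$, and $A'=-A^2-H$. Since $AF$ is horizontal,
\[
\langle AF,J\rangle'=-H(F,J)+\langle AF,AJ\rangle=-N(F,J)=-\kappa\langle AF,J\rangle .
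\]
By \eqref{consequences}, $\kappa$ is bounded on bounded time intervals, and by \eqref{orth}, $\langle AF,J\rangle=0$ initially. Hence $\langle AF,J\rangle=0$ for all $t$.

Let $e=\pi J$. It never vanishes, because $D\eta(t)$ is invertible and maps vertical spaces onto vertical spaces. We have just shown that $\nu A^Te=0$, so \eqref{dnu} gives $e'=Be$. Thus $|e|\,|e|'=\langle Ae,e\rangle$, and
\[
\big(|e|\,|e|'\big)'=-H(e,e)-\langle A\nu Ae,e\rangle+|Be|^2=-N(e,e)\le\big(|e|'\big)^2
\]
by \eqref{kappa}. So $|e|$ is a positive concave function on $[0,\infty)$, and therefore $|e|'(0)\ge0$. This shows that $X|V|^2\ge0$ on $M_0$ at $t=0$. By Lemma \ref{parts} it vanishes, and Proposition \ref{speed} applies.
\end{proof}

\section*{Flows on Three-Manifolds}

In dimension three we can eliminate the pressure Hessian from the criterion. We write $\rho=|E|$.

\begin{theorem}\label{three}
Let $\dim M=3$, and let $E\ne0$ be a Killing field with periodic flow. A field $X\in\T$ has nonnegative curvature if and only if
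\begin{enumerate}
\item[(i)] $X|E|^2=X\langle E,\curl E\rangle=X|X\times E|^2=0$;
\item[(ii)] $P(\nabla_XX)\times E=0$;
\item[(iii)] $\Lambda=-\tr\big((\nabla X)^2\big)-|\pi\nabla X|^2\ge0$ wherever $E\neq0$.
\end{enumerate}
Otherwise $\Kb(X,\cdot)$ is negative definite on an infinite-dimensional subspace of $\T$.
\end{theorem}

\begin{proof}
Here $k=1$ and $d=2$, so Theorem \ref{main} applies, and it gives the last assertion. Condition (ii) says that $U=0$, and $|X\times E|^2=\rho^2|V|^2$. With $\alpha=\rho^{-2}E^\flat$ we have $d\alpha=\tau\,\iota_E\mu$ for an invariant function $\tau$, and wedging with $\alpha$ shows that $\tau=\rho^{-4}\langle E,\curl E\rangle$. If $U=0$ and $X\rho=0$, then \eqref{rigid} holds, and \eqref{NX} and \eqref{NE} become
\begin{equation}\label{threeidentities}
Xp=-\tfrac12X|V|^2,\qquad NX=\nabla(Xp),\qquad (NE)^\flat=-\tfrac12\rho^2(X\tau)\,\iota_V\iota_E\mu .
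\end{equation}
Since $X\tau=V\tau$, we then have $NE=0$ if and only if $X\tau=0$.

Suppose that $X$ has nonnegative curvature. Then $X\rho=0$ by Lemma \ref{vertical}, and $N\ge0$, which gives (iii). By \eqref{NXX} we have $U=0$ and $N(X,X)=0$, and by Lemma \ref{identities} we have $N(E,E)=0$. As $N\ge0$, it follows that $NX=NE=0$. So $Xp$ is constant, and it vanishes because its mean is zero. Now \eqref{threeidentities} gives (i).

Conversely, assume (i) and (ii). We claim that $N$ has rank at most one, so that (iii) implies $N\ge0$. By \eqref{threeidentities} we have $NX=NE=0$, which proves the claim where $V\ne0$. By continuity it remains to consider the interior of the set $\{V=0\}$. There $X=uE$ with $u$ invariant, and $\nabla_XX=-\rho u^2\nabla\rho$. So $U=0$ gives $dp=\rho u^2\,d\rho$. The Killing field identity
\[
\tfrac12\nabla^2(\rho^2)(y,y)=|\nabla_yE|^2-\langle R^M(y,E)E,y\rangle
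\]
yields $H(y,y)=\rho\,(y\rho)\,y(u^2)+u^2|\nabla_yE|^2$. Since $By=u\,\pi\nabla_yE$ and $|\nu\nabla_yE|^2=(y\rho)^2$, we obtain
\begin{equation}\label{swirl}
N(y,y)=y(\rho u^2)\cdot y\rho .
\end{equation}
Finally $d(\rho u^2)\wedge d\rho=d(dp)=0$, so this form has rank at most one.
\end{proof}

\begin{remark}
The derivation of \eqref{swirl} does not use the dimension, and Proposition \ref{speed} applies whenever $V=0$. Together with \eqref{NXX}, this gives the following extension of the criterion of \cite{WP} to any circle action in any dimension $n\ge3$. A field $X=uE$, with $u$ smooth and invariant, has nonnegative curvature if and only if $u^2\,d(\rho^2)$ is exact and $\langle\nabla(\rho u^2),\nabla\rho\rangle\ge0$ on $M_0$. For the Hopf field on $S^3$, every such $u$ qualifies.
\end{remark}

If $\dim M=3$ and the flow of $E$ is not periodic, then $d\le1$. The following proposition, which holds in every dimension, therefore completes the three-dimensional classification. When $d=1$ and $Y\in\T$, the flux $c(Y)=\mu(Y,E_1,\dots,E_{n-1})$ is a constant, by Cartan's formula, because these fields commute and preserve $\mu$.

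\begin{proposition}\label{low}
The curvature of $\DiffmuE(M)$ vanishes identically if $d=0$. It also does so if $d=1$ and either $c=0$ on $\T$ or all the $\gamma_{ij}$ are constant. In the remaining case with $d=1$, let $W\in\T$ be the horizontal field with $c(W)=1$. Then $X$ has nonnegative curvature if and only if it is vertical and steady and $\int_M\Lambda|W|^2\mu\ge0$.
\end{proposition}

\begin{proof}
If $d=0$ or $c=0$, all fields in $\T$ are vertical, and so they commute. By \eqref{gram}, $\nabla_YX$ is then horizontal. Hence it is orthogonal to $P(\nabla_YX)\in\T$, so $P(\nabla_YX)=0$ for all $X,Y\in\T$, and \eqref{curvature} vanishes.

Otherwise some $Y\in\T$ has $c(Y)=1$. Then the $E_i$ are independent everywhere, $\partial M$ is empty, and $W=\pi Y\in\T$. Every $X\in\T$ satisfies $\pi X=c(X)W$, and $d\alpha^j=0$ because $d=1$. If the $\gamma_{ij}$ are constant, then the forms $E_i^\flat$ are closed, so the $E_i$ are parallel. So is $W$, which is orthogonal to them and has constant length. Thus $M$ is flat, $B=0$ and $p$ is constant, and \eqref{Kformula} vanishes.

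Suppose finally that some $\gamma_{ij}$ is not constant. If $X$ has nonnegative curvature, then \eqref{rigid} gives $c(X)=c(\dot X)=0$. Since $X$ is vertical, $\dot X$ is horizontal, and so $\dot X=0$. Conversely, let $X$ be any vertical steady field. Then $N\nu=0$ by \eqref{NE}, and $BW=0$ because $\tr A=0$ and $\nu A\nu=0$. So
\[
\Kb(X,Y)=c(Y)^2\int_M\Lambda|W|^2\,\mu+\|P(B\nu Y)\|^2 .
\]
This is nonnegative for all $Y$ if and only if it is nonnegative for $Y=W$.
\end{proof}

\section*{Flows on the Solid Torus}

We now take $M=D^2\times S^1$ and $E=\partial_\theta+h\,\partial_z$ with $h\in\mathbb Q$. The case $h=0$ is that of \cite{WP}, and $h\ne0$ corresponds to helical symmetry. Call a field \emph{columnar} if it has the form $u(r)\partial_\theta+w(r)\partial_z$.

\begin{theorem}\label{torus}
Let $X$ be any field in $T_{\id}\DiffmuE(D^2\times S^1)$.
\begin{enumerate}
\item[(1)] $X$ has nonnegative curvature if and only if $X=u(r)\partial_\theta+w(r)\partial_z$ and
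\begin{equation}\label{toruscondition}
\Lambda(r)=(ru^2)'-\frac{\big(rw'-h(ru)'\big)^2}{r^2+h^2}\ge0\qquad\text{for $0<r<1$.}
\end{equation}
\item[(2)] In that case $\Kb(X,Y)=0$ for all columnar $Y$. We have $\Kb(X,Y)>0$ for all other $Y\in\T$ if and only if $\Lambda>0$ on a dense subset of $(0,1)$.
\item[(3)] $\Kb(X,Y)\le0$ for all $Y\in\T$ if and only if $X=w(r)\partial_z$.
\end{enumerate}
If $X$ is neither as in (1) nor as in (3), then $\Kb(X,\cdot)$ is positive definite on one infinite-dimensional subspace and negative definite on another.
\end{theorem}

\begin{proof}
Suppose that $X$ has nonnegative curvature. Since $\rho^2=r^2+h^2$, condition (i) of Theorem \ref{three} gives $X^r=0$. So $X=uE+b\,\partial_z$ with $u$ and $b$ invariant, and $\diver X=0$ gives $b=b(r)$. Then $\nabla_XX=(Xu)E-ru^2\partial_r$, and (ii) says that $dp=ru^2\,dr$. Hence $u^2$ is constant on each torus $r=\text{const}$, and by continuity so is $u$. Thus $X$ is columnar.

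Now let $X$ be any columnar field. It is steady with $p'=ru^2$, and in the orthonormal cylindrical frame we have
\[
Ae_r=(ru)'e_\theta+w'e_z,\qquad Ae_\theta=-ue_r,\qquad Ae_z=0,\qquad H=\operatorname{diag}\big((ru^2)',u^2,0\big).
\]
The horizontal space is spanned by $e_r$ and $e=(re_z-he_\theta)/\rho$. With $\beta=(rw'-h(ru)')/\rho$, we get $B^TB=\operatorname{diag}(\beta^2,u^2,0)$. So for $Y=Y^r\partial_r+Y^\theta\partial_\theta+Y^z\partial_z$, formula \eqref{Kformula} becomes
\begin{equation}\label{torusformula}
\Kb(X,Y)=\int_M\big((ru^2)'-\beta^2\big)(Y^r)^2\,\mu+\big\|P\big(\beta Y^re-ruY^\theta e_r\big)\big\|^2 .
\end{equation}
Thus \eqref{toruscondition} is sufficient, and it is necessary by (iii). This proves (1).

If $Y$ is columnar, both terms of \eqref{torusformula} vanish. Suppose that $\Lambda>0$ on a dense set, so that also $u\ne0$ on a dense set, and let $\Kb(X,Y)=0$. Then $Y^r=0$, so as above $Y=fE+g(r)\partial_z$. Moreover $ruf\,e_r$ is a gradient, which forces $f=f(r)$. Hence $Y$ is columnar.

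Suppose instead that $\Lambda=0$ on an open interval $I$. Shrinking $I$, we may assume that $u$ is either identically zero or nowhere zero on $I$. By \eqref{Yj} there is a field $Y\in\T$ supported in $\{r\in I\}$ with $Y^r\not\equiv0$. If $u=0$ on $I$, then $\beta=0$ there, and $\Kb(X,Y)=0$. Otherwise, note that the flux of $Y$ through each torus is zero, so by invariance $Y^r$ has mean zero on each $z$-circle. Let $q$ be the solution of $q_z=r\beta Y^r/\rho$ with mean zero on these circles. It is invariant and supported in $\{r\in I\}$, and $\nabla q=\beta Y^re+q_re_r$. Adding an invariant multiple of $E$ to $Y$, we can arrange that $-ruY^\theta=q_r$. Then \eqref{torusformula} vanishes, although $Y$ is not columnar. This proves (2).

If $X=w(r)\partial_z$, then $H=0$, and $\Kb(X,\cdot)\le0$ by \eqref{Kformula}. Conversely, suppose only that $\Kb(X,\cdot)$ is not positive definite on any infinite-dimensional subspace. Lemma \ref{packets}, with $y=E$ and $\xi\perp AE$, gives $H(E,E)\le0$. Integrating \eqref{Fsecond} gives $\int|AE|^2\mu=\int H(E,E)\,\mu$, and so $0=AE=\nabla_XE=\partial_z\times X$. Thus $X=w\,\partial_z$, and $w=w(r)$ because $X$ is divergence-free and invariant. This proves (3), and together with Theorem \ref{three} it proves the last assertion.
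\end{proof}

\begin{remark}
For $h=0$ and $w=0$, parts (1) and (2) recover the curvature criterion of \cite{WP} and make its strict form precise. The $z$-independent perturbations always have zero curvature and must be excluded, and $(ru^2)'$ may be allowed to vanish on a nowhere dense set. The fields $u(r)\sin z\,\partial_\theta$, whose curvature is asked about in \cite{WP} in connection with the Luo--Hou scenario \cite{LH}, fall under the last assertion of the theorem whenever $u\not\equiv0$.
\end{remark}

\begin{remark}
Howard and Gupta \cite{HG} showed that a columnar flow has no growing axisymmetric normal mode if $r^{-3}(r^4u^2)'\ge\frac14(w')^2$. Since $r^{-3}(r^4u^2)'=(ru^2)'+3u^2$, condition \eqref{introtorus} implies theirs. So every axisymmetric field of nonnegative curvature on the solid torus is a steady flow satisfying this classical stability criterion.
\end{remark}

We do not know whether Theorem \ref{main} holds for an unsteady field, at a single instant, when $d\ge3$ and the horizontal distribution is not integrable. This case requires $\dim M\ge4$. By Proposition \ref{speed}, it would be enough to show that nonnegative curvature forces $|\pi X|$ to be constant along the trajectories of $X$.

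\end{document}
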